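\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Sharp weighted exponents]
{Sharp weighted exponents for the Littlewood-Paley square function and Marcinkiewicz multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we determine the growth in $[w]_{A_p}$ of the strong and weak $L^p(w)$ norms of the lacunary Littlewood-Paley square function and of Marcinkiewicz multipliers, as well as of their analogues of any finite lacunary order. This disproves two conjectures of A. Lerner. In particular, the sharp $A_2$ bound for Marcinkiewicz multipliers is quadratic.
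\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$. The $A_p$ characteristic of a weight $w$ on $\R$ is
$$[w]_{A_p}=\sup_I\,\av{w}_I\av{w^{1-p'}}_I^{p-1},$$
where $I$ runs over bounded intervals and $\av{\cdot}_I$ denotes the average over $I$. For an operator $T$ and $A\ge 1$, put
\begin{align*}
\Phi_p(T,A)&=\sup_{[w]_{A_p}\le A}\|T\|_{L^p(w)\to L^p(w)},\\
\Psi_p(T,A)&=\sup_{[w]_{A_p}\le A}\|T\|_{L^p(w)\to L^{p,\infty}(w)}.
\end{align*}
For Calder\'on-Zygmund operators one has the sharp bound $\Phi_p(T,A)\le CA^{\ga_p}$ (see \cite{P,H}), where
$$\ga_p=\max\Big(1,\frac1{p-1}\Big).$$
The sharp bounds for smooth square functions are also known \cite{CMP,L1}.

This paper concerns two operators with rough symbols. Write $\widehat{T_mf}=m\widehat f$ and $S_E=T_{\chi_E}$, and let $\Delta_k=\{\xi:2^k\le|\xi|<2^{k+1}\}$. The first operator is the Littlewood-Paley square function
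$$Sf=\Big(\sum_{k\in\Z}|S_{\Delta_k}f|^2\Big)^{1/2}.$$
The second is $T_m$ for a Marcinkiewicz multiplier $m$, that is, a bounded function with uniformly bounded variation on the intervals $\pm(2^k,2^{k+1})$.

D. Kurtz \cite{K} proved that both are bounded on $L^p(w)$ when $w\in A_p$. A. Lerner \cite{L} showed that the best exponents $\alpha_p$ and $\beta_p$ in the estimates $\Phi_p(S,A)\le C_pA^{\alpha_p}$ and $\Phi_p(T_m,A)\le C_{p,m}A^{\beta_p}$ satisfy
\begin{equation}\label{ler}
\max\Big(1,\frac{3}{2(p-1)}\Big)\le\alpha_p\le\frac{1}{2(p-1)}+\ga_p,\qquad
\frac32\ga_p\le\beta_p\le\frac{p'}2+\ga_p.
\end{equation}
The lower bounds come from the unweighted results of J. Bourgain \cite{B} and of T. Tao and J. Wright \cite{TW}, through the extrapolation principle of T. Luque, C. P\'erez and E. Rela \cite{LPR}. The two sides agree only for $\alpha_p$ with $p\le2$, and Lerner conjectured that the lower bounds give the true values \cite[Conjectures 5.1 and 5.2]{L}.

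Later work approached the problem through sparse domination. The Walsh model was studied by W. Chen, A. Culiuc, F. Di Plinio, M. Lacey and Y. Ou \cite{CCD}. They showed that the sparse bound for $T_m$ suggested in \cite{L} fails in that model, but they stated the conjectured weighted bounds for it, for multipliers when $\max(p,p')\ge5/2$ (see Section \ref{walsh} below). On the real line, sharp sparse bounds and weighted upper bounds were obtained by O. Bakas, V. Ciccone, F. Di Plinio, M. Fraccaroli, I. Parissis and M. Vitturi \cite{BCD}. To our knowledge, the gaps in (\ref{ler}) have remained open.

We prove that the \emph{upper} bounds in (\ref{ler}) are the true values for every $p$, and we find the weak type exponents as well. The constants implicit in $\simeq$ do not depend on $A$.

\begin{theorem}\label{sq}
For all $1<p<\infty$ and $A\ge1$,
$$\Phi_p(S,A)\simeq A^{\frac{1}{2(p-1)}+\ga_p}\quad\text{and}\quad\Psi_p(S,A)\simeq A^{\frac{1}{2(p-1)}+1}.$$
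The lower bounds remain true if $\{\Delta_k\}$ is replaced by any infinite family of pairwise disjoint non-degenerate intervals.
\end{theorem}

\begin{theorem}\label{mult}
Let $m$ be a Marcinkiewicz multiplier which, for some $\e>0$, has infinitely many jumps of size at least $\e$; for example, $m=\sum_k(-1)^k\chi_{\Delta_k}$. Then for all $1<p<\infty$ and $A\ge1$,
$$\Phi_p(T_m,A)\simeq A^{\frac{p'}{2}+\ga_p}\quad\text{and}\quad\Psi_p(T_m,A)\simeq A^{\frac{p'}{2}+1}.$$
\end{theorem}

Thus the conjecture on $\alpha_p$ fails for every $p>2$, and the conjecture on $\beta_p$ fails for every $p$. For instance, $\alpha_{5/2}=4/3$ and $\beta_2=2$, while the conjectured values were $1$ and $3/2$.

The same method settles the problem for all lacunary orders. Let ${\mathcal I}_1$ consist of the intervals $\pm(2^k,2^{k+1})$, $k\in\Z$. As in \cite{BCPV}, obtain ${\mathcal I}_{\tau+1}$ from ${\mathcal I}_\tau$ by replacing each $(u,v)\in{\mathcal I}_\tau$ with the intervals
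$$(u+2^j,u+2^{j+1}),\quad (v-2^{j+1},v-2^j)\qquad(j\in\Z,\ 2^{j+2}\le v-u).$$
Define
$$S_\tau f=\Big(\sum_{I\in{\mathcal I}_\tau}|S_If|^2\Big)^{1/2},\qquad\|m\|_{(\tau)}=\|m\|_{L^\infty}+\sup_{I\in{\mathcal I}_\tau}\Var_Im.$$

\begin{theorem}\label{high}
Let $\tau\ge1$ be an integer. For all $1<p<\infty$ and $A\ge1$,
\begin{align*}
\Phi_p(S_\tau,A)&\simeq A^{\frac{\tau}{2(p-1)}+\ga_p},&\Psi_p(S_\tau,A)&\simeq A^{\frac{\tau}{2(p-1)}+1},\\
\sup_{m}\Phi_p(T_m,A)&\simeq A^{\frac{\tau p'}{2}+\ga_p},&\sup_{m}\Psi_p(T_m,A)&\simeq A^{\frac{\tau p'}{2}+1},
\end{align*}
where the suprema are over $\|m\|_{(\tau)}\le1$. Up to constants, they are attained by one characteristic function, which depends only on $\tau$.
\end{theorem}

Our contribution lies in the lower bounds, whose proofs are self-contained. The strong type upper bounds in Theorems \ref{sq} and \ref{mult} are Lerner's, and for $p\ge2$ they contain the weak type ones. The remaining upper bounds follow from the sparse estimates of \cite{BCD} by standard arguments, which we include. The sharp strong type exponent for $S_\tau$ with $p\le2$ can also be reached by the method of \cite{L}; see O. Bakas \cite{Ba}.

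Let us describe the idea for $T_m$ and $p=2$. Lerner's bound is a product $A\cdot A^{1/2}\cdot A^{1/2}$. The first factor is due to the Hilbert transforms produced by the jumps of $m$, and it is attained on power weights, as in S. Buckley's examples \cite{Bu}. The other two factors reflect the size of lacunary sums on the sets where $w^{-1}$ and $w$ concentrate; a similar double loss appears in the sparse norms computed in \cite{CCD,BCD}. Lemma \ref{weight} puts these three features of the weight at different places and scales, so that their $A_2$ constants do not multiply. Lemma \ref{transf}, a transference argument in the spirit of K. de Leeuw \cite{dL}, then reduces the problem to an unweighted estimate for the multiplier formed by the jumps of $m$. We test that estimate on Riesz products.

Section 2 collects the auxiliary facts. The two lemmas just mentioned are proved in Section 3, and the theorems in Section 4. Section 5 discusses the assumption on the jumps and the Walsh model.

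\section{Preliminaries}
\subsection{Notation and invariance}\label{inv}
We write $c$ for positive absolute constants, and $c_p,C_p$ for positive constants depending only on $p$. Set $\av{f}_{r,I}=\av{|f|^r}_I^{1/r}$ and $M_rf(x)=\sup_{I\ni x}\av{f}_{r,I}$. The dual weight of $w\in A_p$ is $\si=w^{1-p'}$, and $[\si]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. The Hilbert transform $H$ has kernel $\frac1{\pi x}$ and symbol $-i\sgn\xi$.

Multipliers may take values in $\C^d$, and operator norms are computed on bounded compactly supported scalar functions. When the one-sided limits exist, the jump of $m$ at $\la$ is
$$J_m(\la)=m(\la+)-m(\la-).$$

Since dilations preserve $[w]_{A_p}$, the quantities $\Phi_p(T_m,A)$ and $\Psi_p(T_m,A)$ do not change when $m$ is replaced by $m(\cdot/L)$, $L>0$. Also, if $m_n\to m$ boundedly and almost everywhere, then Plancherel's theorem and Fatou's lemma give
\begin{equation}\label{fatou}
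\Phi_p(T_m,A)\le\sup_n\Phi_p(T_{m_n},A),
\end{equation}
and the same holds for $\Psi_p$.

\subsection{An $A_1$ majorant}
We need a variant of the construction of R.~Coifman and R. Rochberg \cite{CR} in which the averages over long intervals stay bounded as $s\to1$.

\begin{lemma}\label{maj}
Let $1<s\le2$, and let $h\ge0$ be a bounded function with $\int_Ih^s\le1$ whenever $|I|=1$. Then $U=1+h+\frac1{s'}M_sh$ has the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\av{U}_I\le cs'\inf_IU$ for every interval $I$;
\item $\av{U}_I\le c$ if $|I|\ge1$;
\item $U(x)\le2$ if ${\rm dist}(x,{\rm supp}\,h)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kolmogorov's inequality, $\av{M_s(h\chi_{3I})}_I\le cs'\av{h}_{s,3I}$. If an interval $J$ meets both $I$ and $\R\setminus3I$, then $I\subset3J$. Hence $M_s(h\chi_{\R\setminus3I})\le3\sup_{J\supset I}\av{h}_{s,J}$ on $I$, and so
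$$\av{U}_I\le1+c\sup_{J\supset I}\av{h}_{s,J}.$$
This supremum is at most $\inf_IM_sh\le s'\inf_IU$, which proves (i). Properties (ii) and (iii) follow because $\av{h}_{s,J}\le2$ for $|J|\ge1$.
\end{proof}

\subsection{Riesz products}
By a trigonometric polynomial we mean a finite sum $P(x)=\sum_\la\widehat P(\la)e^{2\pi i\la x}$ with real frequencies and with coefficients in $\C$ or $\C^d$. The function $|P|^r$ is almost periodic, so the limit
\begin{equation}\label{mean}
\|P\|_r=\lim_{|I|\to\infty}\av{P}_{r,I}
\end{equation}
exists uniformly in the position of $I$ (see \cite[Ch. VI.5]{Ka}).

Real numbers $\la_1,\dots,\la_K$ are called dissociate if the $3^K$ sums $\sum_j\nu_j\la_j$, $\nu_j\in\{-1,0,1\}$, are distinct. This is the case if $\la_1\ne0$ and $|\la_{j+1}|\ge4|\la_j|$ for all $j$. Every infinite set contains dissociate subsets of any finite size, since each new element has to avoid only finitely many values.

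Given dissociate $\la_j$, a number $0<a\le1$ and unimodular $\zeta_j$, define
$$R_{a,\zeta}(x)=\prod_{j=1}^K\big(1+a\,{\rm Re}(\zeta_je^{2\pi i\la_jx})\big).$$
We write $R_a$ if all $\zeta_j=1$. The coefficient of $R_{a,\zeta}$ at $\sum_j\nu_j\la_j$ equals $\prod_j(a/2)^{|\nu_j|}\zeta_j^{\nu_j}$. As $R_{a,\zeta}\ge0$, we have $\|R_{a,\zeta}\|_1=1$; also $\|R_{a,\zeta}\|_2^2=(1+a^2/2)^K$. For $1<r\le2$, H\"older's inequality now gives
\begin{equation}\label{riesz}
\|R_{a,\zeta}\|_r\le(1+a^2/2)^{K/r'}\le2\quad\text{if }K\ge r'\text{ and }a=\sqrt{r'/K}.
\end{equation}

\subsection{Sparse bounds}
This subsection is used only for upper bounds. A finite family ${\mathcal S}$ of intervals is $\eta$-sparse if there are pairwise disjoint sets $E_I\subset I$, $I\in{\mathcal S}$, with $|E_I|\ge\eta|I|$. Set
$$\Lambda_{r,s}(f,g)=\sup_{\mathcal S}\sum_{I\in{\mathcal S}}\av{f}_{r,I}\av{g}_{s,I}|I|,$$
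where ${\mathcal S}$ runs over the $\eta$-sparse families and $\eta>0$ is a small absolute constant. The next statement is the finite order lacunary case of the sparse theorems in \cite[Section 1]{BCD}.

\begin{theorem}\label{sparse}
For $1<r,s\le2$ and bounded compactly supported $f,g$,
\begin{align*}
|\av{S_\tau f,g}|&\le C_\tau(r')^{\tau/2}\Lambda_{r,1}(f,g),\\
|\av{T_mf,g}|&\le C_\tau\|m\|_{(\tau)}(r's')^{\tau/2}\Lambda_{r,s}(f,g).
\end{align*}
\end{theorem}

We also use the sharp reverse H\"older inequality \cite{HP}: if $v\in A_q$, then
\begin{equation}\label{rh}
\av{v}_{t,I}\le2\av{v}_I\quad\text{for }1\le t\le1+c_q/[v]_{A_q}.
\end{equation}
The proof of the following lemma combines (\ref{rh}) with arguments from \cite{CMP,Mo,LS}.

\begin{lemma}\label{form}
Let $[w]_{A_p}\le A$, $r'=\kappa A^{1/(p-1)}$ and $s'=\kappa A$, where $\kappa=\kappa(p)\ge2$ is large enough. Then
\begin{align}
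\Lambda_{r,s}(f,g)&\le C_pA^{\ga_p}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\si)},\label{fs}\\
\Lambda_{r,s}(f,w\chi_E)&\le C_pA\|f\|_{L^p(w)}w(E)^{1/p'}.\label{fw}
\end{align}
\end{lemma}

\begin{proof}
By the three lattice theorem and the splitting of sparse families \cite[Sections 3 and 6]{LN}, it is enough to consider a family ${\mathcal S}$ in one dyadic lattice for which the sets $E_I=I\setminus\bigcup\{J\in{\mathcal S}:J\subsetneq I\}$ satisfy $|E_I|\ge\frac78|I|$.

Put $p_0=\frac{1+p}2$, $q_0=\frac{1+p'}2$ and $t=r\frac{p_0-1}{p_0-r}$. For large $\kappa$ we have $r<p_0$, and (\ref{rh}) applies to $\si$ with this $t$. By H\"older's inequality,
\begin{equation}\label{avf}
\av{f}_{r,I}\le\av{|f/\si|^{p_0}\si}_I^{1/p_0}\av{\si}_{t,I}^{1/p_0'}
\le2\av{\si}_I\Big(\frac1{\si(I)}\int_I|f/\si|^{p_0}\si\Big)^{1/p_0}.
\end{equation}
In the same way,
\begin{equation}\label{avg}
\av{g}_{s,I}\le2\av{w}_I\Big(\frac1{w(I)}\int_I|g/w|^{q_0}w\Big)^{1/q_0}.
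\end{equation}

Let $x=\si(E_I)/|I|$ and $y=w(E_I)/|I|$. Then $x\le\av{\si}_I$, $y\le\av{w}_I$ and, by H\"older's inequality, $x^{p-1}y\ge(7/8)^p$. Therefore $w(I)\le C_pAw(E_I)$, and
$$\frac{\av{\si}_I\av{w}_I}{xy}\le\Big(\frac{\av{\si}_I^{p-1}\av{w}_I}{x^{p-1}y}\Big)^{\ga_p}\le\frac{C_pA^{\ga_p}}{(x^{p-1}y)^{1/p}}.$$
The last estimate means that
$$\av{\si}_I\av{w}_I|I|\le C_pA^{\ga_p}\si(E_I)^{1/p}w(E_I)^{1/p'}.$$
Combine this with (\ref{avf}) and (\ref{avg}), and apply H\"older's inequality to the sum over $I$. The sets $E_I$ are disjoint, and the dyadic maximal operators with respect to $\si$ and $w$ are bounded on $L^{p/p_0}(\si)$ and $L^{p'/q_0}(w)$, respectively, with norms at most $C_p$. This gives (\ref{fs}).

For (\ref{fw}), assume that $\|f\|_{L^p(w)}=1$. By (\ref{avf}), for every function $h$,
\begin{equation}\label{one}
\av{h}_{r,I}^pw(I)\le2^pA\int_I|h|^pw.
\end{equation}
For integers $k$ and $l\ge0$, let ${\mathcal S}_{k,l}$ consist of those $I\in{\mathcal S}$ for which
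$$2^k<\av{f}_{r,I}\le2^{k+1}\quad\text{and}\quad2^{-l-1}<\frac{w(E\cap I)}{w(I)}\le2^{-l}.$$
For $I\in{\mathcal S}_{k,l}$, the sets $F_I=I\setminus\bigcup\{J\in{\mathcal S}_{k,l}:J\subsetneq I\}$ are disjoint, and
$$\int_{I\setminus F_I}|f|^r\le2^{(k+1)r}\frac{|I|}8\le\frac12\int_I|f|^r.$$
So (\ref{one}) with $h=f\chi_{F_I}$ yields $\sum_{I\in{\mathcal S}_{k,l}}w(I)\le C_pA2^{-kp}$. The same sum is also at most $C_pA\sum_{I\in{\mathcal S}_{k,l}}w(E_I)\le C_pA2^lw(E)$, as one sees by passing to the maximal intervals. By (\ref{avg}),
\begin{align*}
\sum_{I\in{\mathcal S}}\av{f}_{r,I}\av{w\chi_E}_{s,I}|I|
&\le C_pA\sum_{l\ge0}2^{-l/q_0}\sum_{k\in\Z}2^k\min\big(2^{-kp},2^lw(E)\big)\\
&\le C_pA\,w(E)^{1/p'}\sum_{l\ge0}2^{l/p'-l/q_0},
\end{align*}
and the series converges since $q_0<p'$.
\end{proof}

\section{Two main lemmas}
In this section $1<p<\infty$ and $A\ge1$ are fixed, and $N\ge1$ and $r,s\in(1,2]$ are defined by
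\begin{equation}\label{par}
N=A^{\frac1{p-1}},\qquad r'=2N,\qquad s'=2A.
\end{equation}

\begin{lemma}\label{weight}
Let $f,g\ge0$ be bounded functions supported in $[0,1]$ and $[5,5e^N]$, respectively. Suppose that $\int f^r\le1$, and that $\int_Ig^s\le1$ whenever $|I|=1$. Then there is a weight $w$ with $[w]_{A_p}\le C_pA$ whose dual weight $\si$ satisfies
\begin{equation}\label{prop}
f\le C_p\si,\qquad\si([0,1])\le C_p,\qquad\|g\|_{L^{p'}(\si)}\le C_p.
\end{equation}
In particular, $\|f\|_{L^p(w)}\le C_p$.
\end{lemma}

\begin{proof}
Define
$$V=1+f+\frac1{r'}M_rf,\qquad U=1+g+\frac1{s'}M_sg,$$
and
$$\rho(x)=\begin{cases}1,&|x|\le3,\\ \frac1N|x|^{\frac1N-1},&|x|>3.\end{cases}$$
The function $\rho$ is non-increasing in $|x|$. Lemma \ref{maj} applies to both $V$ and $U$. In particular, $V\le2$ for $|x|\ge2$, and $U\le2$ for $|x|\le4$. Set
$$w=U(\rho V)^{1-p},\quad\text{so that}\quad\si=\rho VU^{1-p'}.$$
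We claim that for every interval $I$,
\begin{equation}\label{ap}
\av{w}_I\av{\si}_I^{p-1}\le C_pA.
\end{equation}

Suppose first that $|I|<1$. If $I\subset[-3,3]$, then $w\le2V^{1-p}$ and $\si\le V$ on $I$. By Lemma \ref{maj}(i), the left-hand side of (\ref{ap}) is at most
$$2\big(\av{V}_I/\inf_IV\big)^{p-1}\le C_pN^{p-1}=C_pA.$$
If $I\subset\{|x|>3\}$, then $1\le V\le2$ on $I$, and $\rho$ varies on $I$ by a factor of at most $4/3$. The left-hand side of (\ref{ap}) is then at most $C_p\av{U}_I/\inf_IU\le C_pA$. In the remaining case $I\subset\{2\le|x|\le4\}$. On this set $1\le U,V\le2$ and $\frac1{4N}\le\rho\le1$, which again gives the bound $C_pN^{p-1}$.

Now suppose that $|I|\ge1$, and let $t=\sup_{x\in I}|x|$. By Lemma \ref{maj}(ii),
$$\av{w}_I\le\rho(t)^{1-p}\av{U}_I\le c\rho(t)^{1-p}.$$
As $\si\le\rho V$, it remains to check that
\begin{equation}\label{long}
\av{\rho V}_I\le cN\rho(t).
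\end{equation}
If $t\le3$, this follows from Lemma \ref{maj}(ii). If $|I|<t/4$, then $|x|\ge3t/4>3$ on $I$, and so $\rho V\le3\rho(t)$ on $I$. Finally, if $t>3$ and $|I|\ge t/4$, then
$$\av{\rho V}_I\le\frac4t\Big(\int_{-3}^3V+4\int_3^t\rho\Big)\le ct^{\frac1N-1}=cN\rho(t).$$
This proves (\ref{long}), and hence (\ref{ap}).

On $[0,1]$ we have $2^{1-p'}V\le\si\le V$. This gives the first two estimates in (\ref{prop}), and they imply $\int f^pw=\int f^p\si^{1-p}\le C_p$. Further, $g\le U$ and $\int_n^{n+1}g\le1$ for every integer $n$. Therefore
$$\int g^{p'}\si\le2\int g\rho\le2\sum_{5\le n\le5e^N}\rho(n)\le2(5e^N)^{1/N}\le10e,$$
which is the last estimate in (\ref{prop}).
\end{proof}

Let $m:\R\to\C^d$ be bounded and measurable, and let $P$ and $Q$ be trigonometric polynomials with values in $\C$ and $\C^d$, respectively. Assuming that $m$ has one-sided limits at each common frequency $\la$ of $P$ and $Q$, define
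$$B_m(P,Q)=\sum_\la\widehat P(\la)\,J_m(\la)\cdot\overline{\widehat Q(\la)},$$
where the sum is over the common frequencies and $u\cdot v=\sum_iu_iv_i$.

\begin{lemma}\label{transf}
For all such $m$, $P$ and $Q$,
\begin{align}
A^{\frac1{p-1}}|B_m(P,Q)|&\le C_p\,\Phi_p(T_m,C_pA)\|P\|_r\|Q\|_s,\label{t1}\\
A\,|B_m(P,Q)|&\le C_p\,\Psi_p(T_m,C_pA)\|P\|_r\|Q\|_s.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\|P\|_r=\|Q\|_s=1/2$. Let $X$ and $Y$ be disjoint compact intervals. For $L>0$ set
$$f_L(x)=P(Lx)\chi_X(x),\quad g_L(x)=Q(Lx)\chi_Y(x),\quad m_L(\xi)=m(\xi/L).$$
By (\ref{mean}), for all large $L$,
\begin{equation}\label{unit}
\int_I|f_L|^r\le1\quad\text{and}\quad\int_I|g_L|^s\le1\quad\text{whenever }|I|=1.
\end{equation}

We first show that
\begin{equation}\label{lim}
\lim_{L\to\infty}\av{T_{m_L}f_L,g_L}=\frac i2B_m(P,Q)\int_YH\chi_X.
\end{equation}
By Plancherel's theorem, $\av{T_{m_L}f_L,g_L}$ equals the finite sum
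$$\sum_{\la,\mu}\widehat P(\la)\,\overline{\widehat Q(\mu)}\cdot\int_\R m(\la+\xi/L)\,\widehat{\chi_X}(\xi)\,\overline{\widehat{\chi_Y}\big(\xi+L(\la-\mu)\big)}\,d\xi.$$
If $\la\ne\mu$, the integral tends to zero, because $m$ is bounded and $\widehat{\chi_X},\widehat{\chi_Y}\in L^2$. If $\la=\mu$, then by dominated convergence it tends to
$$\int_\R\Big(\frac{m(\la+)+m(\la-)}2+\frac{J_m(\la)}2\sgn\xi\Big)\widehat{\chi_X}(\xi)\overline{\widehat{\chi_Y}(\xi)}\,d\xi.$$
The constant term contributes nothing, since $X\cap Y=\emptyset$. The other term gives $\frac i2J_m(\la)\int_YH\chi_X$, and (\ref{lim}) follows.

To prove (\ref{t1}), take $X=[0,1]$ and $Y=[5,5e^N]$. Then
$$\int_YH\chi_X\ge\frac1\pi\int_Y\frac{dx}x=\frac N\pi.$$
For large $L$, Lemma \ref{weight} applies to $|f_L|$ and $|g_L|$ by (\ref{unit}). With the resulting weight $w$, which depends on $L$, we get
\begin{align*}
|\av{T_{m_L}f_L,g_L}|&\le\|T_{m_L}\|_{L^p(w)\to L^p(w)}\|f_L\|_{L^p(w)}\|g_L\|_{L^{p'}(\si)}\\
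&\le C_p\Phi_p(T_m,C_pA),
\end{align*}
where we used the dilation invariance from Section \ref{inv}. Letting $L\to\infty$ gives (\ref{t1}).

To prove (\ref{t2}), take $X=[5,5e^A]$ and $Y=[0,1]$, so that $|\int_YH\chi_X|\ge A/\pi$. Replacing $(p,A)$ by $(p',N)$ in (\ref{par}) interchanges $A$ with $N$ and $r$ with $s$. Hence Lemma \ref{weight}, with these parameters, applies to $f=|g_L|$ and $g=|f_L|$. It gives a weight $v$ with $[v]_{A_{p'}}\le C_pN$ whose dual weight $w=v^{1-p}$ satisfies
$$|g_L|\le C_pw\chi_Y,\qquad w(Y)\le C_p,\qquad\|f_L\|_{L^p(w)}\le C_p.$$
Moreover, $[w]_{A_p}=[v]_{A_{p'}}^{p-1}\le C_pA$. Therefore
\begin{align*}
|\av{T_{m_L}f_L,g_L}|&\le C_p\int_Y|T_{m_L}f_L|\,w\le C_p\|T_{m_L}f_L\|_{L^{p,\infty}(w)}w(Y)^{1/p'}\\
&\le C_p\Psi_p(T_m,C_pA),
\end{align*}
and (\ref{t2}) follows from (\ref{lim}).
\end{proof}

\section{Proof of Theorems \ref{sq}, \ref{mult} and \ref{high}}
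We start with the upper bounds. The estimates
\begin{equation}\label{up}
\Phi_p(S,A)\le C_pA^{\frac1{2(p-1)}+\ga_p},\qquad\Phi_p(T_m,A)\le C_p\|m\|_{(1)}A^{\frac{p'}2+\ga_p}
\end{equation}
are proved in \cite[Theorems 1.1 and 1.2]{L}. The second is stated there for differentiable symbols. The general case follows from (\ref{fatou}), on averaging $m(t\xi)$ smoothly over $t$ near $1$.

For the other upper bounds, apply Theorem \ref{sparse} with $r,s$ as in Lemma~\ref{form}. Then $(r')^{\tau/2}$ and $(r's')^{\tau/2}$ are constant multiples of $A^{\frac\tau{2(p-1)}}$ and $A^{\frac{\tau p'}2}$. Note also that $\Lambda_{r,1}\le\Lambda_{r,s}$ and $Sf\le\sqrt2S_1f$. The strong type bounds follow from (\ref{fs}) by duality. The weak type bounds follow from (\ref{fw}), applied to bounded subsets $E$ of a level set of $S_\tau f$ or $|T_mf|$ on which $w$ is bounded.

We turn to the lower bounds. From now on $r$ and $s$ are given by (\ref{par}), $K\ge\max(r',s')$ is an integer, and
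$$a=\sqrt{r'/K},\qquad b=\sqrt{s'/K}.$$
Thus
\begin{equation}\label{ab}
\sqrt K\,a=\sqrt2A^{\frac1{2(p-1)}}\quad\text{and}\quad Kab=2A^{\frac{p'}2}.
\end{equation}

Let $T$ be one of our operators. Suppose that for every $A\ge1$ we can find $m$, $P$ and $Q$ such that $|T_mf|\le|Tf|$ for all $f$ and
\begin{equation}\label{goal}
\|P\|_r\le3,\qquad\|Q\|_s\le3,\qquad|B_m(P,Q)|\ge\delta A^\theta,
\end{equation}
with $\delta,\theta>0$ independent of $A$. Since $\Psi_p\le\Phi_p$, Lemma \ref{transf} then gives
\begin{equation}\label{low}
\Phi_p(T,C_pA)\ge c_p\delta A^{\theta+\ga_p}\quad\text{and}\quad\Psi_p(T,C_pA)\ge c_p\delta A^{\theta+1}.
\end{equation}
Characteristics in the bounded range $[1,C_p]$ are covered by the weight $w=1$. So in each case it suffices to obtain (\ref{goal}) with the right $\theta$.

\begin{proof}[Proof of Theorem \ref{sq}]
Let $\{F_k\}$ be either $\{\Delta_k\}$ or an infinite family of pairwise disjoint non-degenerate intervals. For each $k$, choose a point at which $\chi_{F_k}$ has jump $\pm1$. No point is chosen more than twice, so the chosen points form an infinite set. After relabelling, we obtain dissociate numbers $\la_1,\dots,\la_K$ such that $\chi_{F_j}$ has jump $\e_j=\pm1$ at $\la_j$. Take
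$$m=(\chi_{F_j})_{j=1}^K,\qquad P=R_a,\qquad Q(x)=K^{-1/2}\big(\e_je^{2\pi i\la_jx}\big)_{j=1}^K.$$
Then $|T_mf|\le(\sum_k|S_{F_k}f|^2)^{1/2}$. We have $\|P\|_r\le2$ by (\ref{riesz}), and $|Q|\equiv1$. Only the $j$th coordinate of $\widehat Q(\la_j)$ is non-zero, and hence
$$B_m(P,Q)=K\cdot\frac a2\cdot K^{-1/2}=\frac1{\sqrt2}A^{\frac1{2(p-1)}}.$$
This is (\ref{goal}) with $\theta=\frac1{2(p-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
A Marcinkiewicz multiplier has one-sided limits at every $\la\ne0$, and
\begin{equation}\label{jumps}
\sum_{t\le|\la|\le2t}|J_m(\la)|\le c\|m\|_{(1)}\qquad(t>0).
\end{equation}
So the jumps of size at least $\e$ occur in infinitely many of the sets $\Delta_k$. For every $K$ we can therefore choose non-zero $\la_1,\dots,\la_K$ with $|\la_{j+1}|\ge4|\la_j|$ and $|J_m(\la_j)|\ge\e$. Take
$$P=R_a-1,\qquad Q=R_{b,\zeta},\qquad\zeta_j=z\frac{J_m(\la_j)}{|J_m(\la_j)|},$$
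where $|z|=1$. By (\ref{riesz}), $\|P\|_r\le3$ and $\|Q\|_s\le2$. Since $0$ is not a frequency of $P$, the number $B_m(P,Q)$ is defined.

The frequencies $\pm\la_j$ contribute to $B_m(P,Q)$ the amount
$$\frac{ab}4\Big(\bar z\sum_{j=1}^K|J_m(\la_j)|+z\sum_{j=1}^KJ_m(-\la_j)\frac{J_m(\la_j)}{|J_m(\la_j)|}\Big).$$
Choose $z$ so that the second term in the brackets is a non-negative multiple of the first. Then this contribution has modulus at least $Kab\,\e/4$.

Every other frequency $\la=\sum_i\nu_i\la_i$ of $P$ has at least two non-zero $\nu_i$, so $|\widehat P(\la)\widehat Q(\la)|\le(ab)^2$. If $j$ is the largest index with $\nu_j\ne0$, then $\frac23|\la_j|\le|\la|\le\frac43|\la_j|$. By (\ref{jumps}), these frequencies contribute at most $cK(ab)^2\|m\|_{(1)}$ in total. From (\ref{ab}) we obtain
$$|B_m(P,Q)|\ge\frac\e2A^{\frac{p'}2}-\frac{c\|m\|_{(1)}A^{p'}}K.$$
For large $K$ this gives (\ref{goal}) with $\delta=\e/4$ and $\theta=p'/2$.
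\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
For a tuple ${\bf j}$ of integers $j_1>\dots>j_\tau\ge1$, set
$$\xi_{\bf j}=4^{j_1}+\dots+4^{j_\tau},\qquad I_{\bf j}=(\xi_{\bf j},\xi_{\bf j}+4^{j_\tau}).$$
By induction on $\tau$, the $I_{\bf j}$ are distinct members of ${\mathcal I}_\tau$. Let $\Omega_\tau$ be their union; then $\|\chi_{\Omega_\tau}\|_{(\tau)}=1$. Take $K\ge\max(r',s',\tau)$, and form the Riesz products with $\la_j=4^j$, $1\le j\le K$. Let $\Gamma$ be the set of tuples with $j_1\le K$. It has $d=\binom K\tau\ge(K/\tau)^\tau$ elements.

For $S_\tau$, take
$$m=(\chi_{I_{\bf j}})_{{\bf j}\in\Gamma},\qquad P=R_a,\qquad Q(x)=d^{-1/2}\big(e^{2\pi i\xi_{\bf j}x}\big)_{{\bf j}\in\Gamma}.$$
Then $|T_mf|\le S_\tau f$, $\|P\|_r\le2$, $|Q|\equiv1$ and, by (\ref{ab}),
$$B_m(P,Q)=d^{1/2}(a/2)^\tau\ge(2\tau)^{-\tau/2}A^{\frac\tau{2(p-1)}}.$$

For the multiplier estimates, take $m=\chi_{\Omega_\tau}$, $P=R_a$ and $Q=R_b$. The function $m$ is constant between consecutive integers, so all its one-sided limits exist. Each left endpoint $\xi_{\bf j}$, and each non-zero frequency of $P$, is an odd multiple of an even power of $2$. Each right endpoint $\xi_{\bf j}+4^{j_\tau}$ is an odd multiple of an odd power of $2$. Hence $J_m(\xi_{\bf j})=1$, and the only frequencies of $P$ at which $m$ jumps are the $\xi_{\bf j}$ with ${\bf j}\in\Gamma$. It follows that
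$$B_m(P,Q)=d\,(ab/4)^\tau\ge(2\tau)^{-\tau}A^{\frac{\tau p'}2}.$$
In both cases we have (\ref{goal}) with the required $\theta$.
\end{proof}

\section{Concluding remarks}
\subsection{On the jumps in Theorem \ref{mult}}
For multipliers $m=\sum_kd_k\chi_{\Delta_k}$ with bounded $d_k$, the assumption of Theorem \ref{mult} is also necessary. More precisely, the upper and lower limits of
$$A^{-\frac{p'}2-\ga_p}\Phi_p(T_m,A)\quad\text{as }A\to\infty$$
are both comparable to $\e_0=\limsup_{|k|\to\infty}|d_{k+1}-d_k|$, with constants depending only on $p$.

The lower estimate is (\ref{low}) with $\delta=\e/4$, for any $0<\e<\e_0$. For the upper one, take a smooth $\varphi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_k\varphi(2^{-k}\xi)=1$ for $\xi\ne0$, and let $m_0=\sum_kd_k\varphi(2^{-k}\cdot)$. On $\Delta_k$ we have $m-m_0=(d_k-d_{k+1})\varphi(2^{-k-1}\cdot)$. So for every $\e>\e_0$ we can write $m=m_0+m_1+m_2$, where $m_1$ has compact support and bounded variation on $\R$, and $\|m_2\|_{(1)}\le c\e$. Here $T_{m_0}$ is a Calder\'on-Zygmund operator, and $T_{m_1}$ is an integral of modulated Hilbert transforms against a finite measure. By \cite{P,H}, these two contribute $O(A^{\ga_p})$, and (\ref{up}) applies to $m_2$.

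Outside this class, an extremal multiplier may be smooth. Let $\psi\in C_c^\infty(-1,1)$ have integral $1$. Then $m=\chi_{\Omega_1}*\psi$ is a $C^\infty$ Marcinkiewicz multiplier, and $m(4^n\cdot)$ converges boundedly and almost everywhere to the characteristic function of $\bigcup_{j\in\Z}(4^j,2\cdot4^j)$. By Section \ref{inv}, the conclusion of Theorem \ref{mult} holds for $m$.

\subsection{The Walsh model}\label{walsh}
In \cite[Section 1]{CCD} the bound $C_p\|m\|_{(1)}[w]_{A_p}^{\frac32\ga_p}$ is stated for Walsh-Marcinkiewicz multipliers when $\max(p,p')\ge5/2$. Our construction applies to these operators too, and it shows that this bound cannot hold.

Let $\omega_k$ be the Walsh-Paley functions on $[0,1)$, and let $D_n=\sum_{k<n}\omega_k$. Keep the parameters of Section 4, with $A$ large, and put $\ell=\lfloor N\rfloor$. There is $n<2^\ell$ with $\|D_n\|_{L^1}\ge c\ell$ (see \cite{F}). With $j$ running over $\ell\le j<\ell+K$, set $m=\sum_j\chi_{[2^j,2^j+n)}$ and
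$$f=\chi_{[0,2^{-\ell})}\prod_j(1+a\omega_{2^j}),\qquad g=\chi_{[5\cdot2^{-\ell},1)}\sgn(D_n)\prod_j(1+b\omega_{2^j}).$$
The Marcinkiewicz norm of $m$ is at most an absolute constant. The corresponding Walsh multiplier $W_m$ satisfies $W_mf=2^{-\ell}aD_n\sum_j\omega_{2^j}$. The function $D_n$ is constant on dyadic intervals of length $2^{-\ell}$, and $|D_n|\le2^\ell$. Hence
$$\av{W_mf,g}=2^{-\ell}Kab\int_{5\cdot2^{-\ell}}^1|D_n|\ge2^{1-\ell}A^{\frac{p'}2}(c\ell-5).$$

The two products have period $2^{-\ell}$. As in (\ref{riesz}), their norms in $L^r(0,1)$ and $L^s(0,1)$, respectively, are at most $e$. So Lemma \ref{weight} applies to $|f(2^{-\ell}\cdot)|/e$ and $|g(2^{-\ell}\cdot)|/e$. After rescaling, it gives a weight with $[w]_{A_p}\le C_pA$ and $\|f\|_{L^p(w)}\|g\|_{L^{p'}(\si)}\le C_p2^{-\ell}$. Therefore
$$\|W_m\|_{L^p(w)\to L^p(w)}\ge c_pA^{\frac{p'}2+\frac1{p-1}}.$$
By duality, the exponent for the class of Walsh-Marcinkiewicz multipliers is at least $\frac{p'}2+\ga_p$ for every $1<p<\infty$.

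\end{document}
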